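\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newcommand{\ID}{\mathbb D}
\newcommand{\IT}{\mathbb T}
\newcommand{\IC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2}}

\begin{document}

\title[Norms of the Cauchy transform on the unit disk]{Endpoint norms and $L^p$ asymptotics of the Cauchy transform on the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 30E20; Secondary 47G10}
\keywords{Cauchy transform, sharp constant, singular values, Bessel function, rearrangement}

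\begin{abstract}
Let $\PP$ be the Cauchy transform which solves $f_{\bar z}=\varphi$ in the unit disk with $\re f=0$ on the circle. Kalaj, Melentijevi\'c and Zhu found its norms on $L^2$ and $L^\infty$ and conjectured its norm on $L^1$. We prove the conjecture and evaluate the norm:
$$\|\PP\|_{L^1\to L^1}=\frac{32}{9\pi}+\frac{\Gamma(1/4)^4}{18\pi^2}.$$
More generally, we find $\|\PP\|_{L^1\to L^q}$ in the whole range $1\le q<2$. We also sharpen the $L^2$ theorem by finding all singular values and all extremal functions. These results give the exact asymptotics of $\|\PP\|_{L^p\to L^p}$ as $p$ tends to $1$, $2$ and $\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ID$ for the unit disk, $\IT$ for its boundary, and $\mathrm dA=\pi^{-1}\mathrm dx\,\mathrm dy$. The norm of $L^p=L^p(\ID,\mathrm dA)$ is $\|\cdot\|_p$, and the same symbol is used for the norm of an operator on $L^p$. The exponent conjugate to $p$ is $p'$. The $k$-th positive zeros of the Bessel function $J_n$ and of $J_n'$ are $j_{n,k}$ and $j'_{n,k}$.

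The {\it Cauchy transform} on $\ID$ is the real-linear operator
$$\PP[\varphi](z)=-\int_\ID\left(\frac{\varphi(w)}{w-z}+\frac{z\overline{\varphi(w)}}{1-\bar wz}\right)\mathrm dA(w).$$
It solves $f_{\bar z}=\varphi$ under the condition $\re f=0$ on $\IT$ (cf. \cite[p.~151]{AIM}), and it enters the construction of harmonic mappings with a prescribed dilatation \cite{HS}.

For the first integral alone, Anderson and Hinkkanen \cite{AH} found the $L^2$ norm $2/j_{0,1}$. Spectral properties of that integral are studied in \cite{AKL}, and its norm on other domains in \cite{Ka2,Ka3}. The transform attached to the Dirichlet problem is treated in \cite{Ka1}. For $\PP$ itself, the main theorem of Kalaj, Melentijevi\'c and Zhu \cite[Theorem 1.1]{KMZ} states that
$$\|\PP\|_2=\alpha\approx1.086,\qquad\text{where}\quad 2J_0(2/\alpha)=\alpha J_1(2/\alpha).$$
They also found the $L^p\to L^\infty$ norms for $p>2$, in particular $\|\PP\|_\infty=8/\pi$, and deduced that
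\begin{equation}\label{old}
\|\PP\|_p\le\alpha^{2/p}(8/\pi)^{1-2/p},\qquad p\ge2.
\end{equation}
This leaves the following question.

\begin{prob}\label{prob}
What is $\|\PP\|_p$ for $p\ne2,\infty$?
\end{prob}

For $p=1$ it was conjectured in \cite[Remark 4.1]{KMZ} that the answer is $\|z-1/z\|_1$. As far as we know, this has remained open. We prove it and evaluate the integral.

\begin{thm}\label{T1}
We have
$$\|\PP\|_1=\int_\ID\Big|z-\frac1z\Big|\dd A(z)=\Lambda,\qquad \Lambda:=\frac{32}{9\pi}+\frac{\Gamma(1/4)^4}{18\pi^2}\approx2.10441.$$
\end{thm}

The operator $\PP$ is bounded from $L^1$ to $L^q$ only for $q<2$. The next theorem covers this whole range.

\begin{thm}\label{T2}
For $1\le q<2$,
$$\|\PP\|_{L^1\to L^q}=\max\left\{\Big\|z-\frac1z\Big\|_q,\ \Big\|\frac{1+z}{1-z}\Big\|_q\right\}.$$
There is a unique $q_*\in(1,2)$ at which the two norms on the right agree. The first is the larger for $q<q_*$, and the second for $q>q_*$.
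\end{thm}

Numerically $q_*\approx1.366$. At this exponent the extremal point mass jumps from the center to the circle.

The proof maximizes the $L^q$ norm of the kernel over the position $w$ of its pole. A change of variables by a {\it Blaschke product} of degree two shows that real $w$ are best. We then continue the $q$-th power of the norm analytically in $w^2$ to $\IC\setminus[1,\infty)$ and compute its jump across the cut. The jump changes sign at most once, and this excludes a maximum in $(0,1)$.

Interpolation now supplies the exponents missing from \eqref{old}.

\begin{cor}\label{C1}
For $1\le p\le2$ we have $\|\PP\|_p\le\Lambda^{2/p-1}\alpha^{2-2/p}$, with equality for $p=1$ and $p=2$.
\end{cor}

For $p=2$ we have the following stronger form of \cite[Theorem 1.1]{KMZ}. Put $v_0(re^{i\theta})=J_1(j'_{1,1}r)\cos\theta$. Let $E$ be the two-dimensional real space of the functions $(iv)_{\bar z}$, where $v$ is a real multiple of a rotation of $v_0$.

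\begin{thm}\label{T3}
The singular values of $\PP$ on the real Hilbert space $L^2$ are
$$2/j_{n,k}\quad(n\ge0,\ k\ge1)\qquad\text{and}\qquad 2/j'_{n,k}\quad(n\ge1,\ k\ge1),$$
each entry being counted twice. In particular $\alpha=2/j'_{1,1}$, and
\begin{equation}\label{stab}
\|\PP[\varphi]\|_2^2\le\alpha^2\|\varphi\|_2^2-\Big(\alpha^2-\frac4{j_{0,1}^2}\Big)\dist(\varphi,E)^2,\qquad\varphi\in L^2.
\end{equation}
Both constants are best possible, and the extremal functions for $\|\PP\|_2$ are the nonzero elements of $E$.
\end{thm}

With Theorems \ref{T2} and \ref{T3} we can determine the behavior of $\|\PP\|_p$ near each of the exponents $1$, $2$ and $\infty$. The sign $\sim$ means that the quotient tends to $1$.

\begin{thm}\label{T4}
We have
\begin{align}
\|\PP\|_p^{p'}&\sim\frac{\Lambda^2}{2(p')^2}\,\Big\|z-\frac1z\Big\|_p^{p'}&&\text{as }p\to1,\label{as1}\\
\|\PP\|_p&=\frac{2\|v_0\|_p}{\|\nabla v_0\|_p}+O\big((p-2)^2\big)&&\text{as }p\to2,\label{as2}\\
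\|\PP\|_p^p&\sim\frac{e^2}{\pi p^2}\Big(\frac8\pi\Big)^p&&\text{as }p\to\infty.\label{as3}
\end{align}
\end{thm}

Thus \eqref{old} overestimates $\|\PP\|_p^p$ by a factor of exact order $p^2$. We do not obtain the exact value of $\|\PP\|_p$ for a fixed $p\notin\{1,2,\infty\}$, and this part of Problem \ref{prob} stays open.

Section \ref{S2} contains four lemmas. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

The letters $c,C$ denote positive constants which may change from line to line. We first quote two results which are needed only for Theorem \ref{T4}.

\begin{Thm}[{\cite[Theorem 1.2 and Claim 2.1 in its proof]{KMZ}}]\label{TA}
For $2<p\le\infty$ and $q=p'$,
$$\|\PP\|_{L^p\to L^\infty}=2\Big\|\frac1{1-w}\Big\|_q=2\left(\frac{\Gamma(2-q)}{\Gamma(2-q/2)^2}\right)^{1/q}.$$
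Moreover, $\int_\ID\big(|w-z|^{-1}+|z||1-\bar zw|^{-1}\big)\dd A(w)$ is a strictly increasing function of $|z|\in[0,1]$, and it equals $8/\pi$ for $|z|=1$.
\end{Thm}

\begin{Thm}[Talenti \cite{Ta}]\label{TB}
Let $\rho\ge0$ be bounded on a disk $B$ centered at $0$, and let $\rho^*$ be its symmetric decreasing rearrangement. If $u,v\in W^{1,2}_0(B)$ satisfy $-\Delta u=\rho$ and $-\Delta v=\rho^*$, then $\int_B|\nabla u|\dd A\le\int_B|\nabla v|\dd A$.
\end{Thm}

\subsection{Reduction to the kernel}
For $w\in\overline\ID$ and $1\le q<2$ put
$$K_w(z)=\frac1{w-z}+\frac z{1-\bar wz},\qquad F_q(w)=\|K_w\|_q^q.$$
Then $K_0=1/z-z$ and $K_1=(1+z)/(1-z)$. Since $|1-\bar wz|\ge|w-z|$,
$$|K_w(z)|\le\frac2{|z-w|},\qquad |K_a(z)-K_b(z)|\le2\Big|\frac1{z-a}-\frac1{z-b}\Big|.$$
By scaling,
\begin{equation}\label{hold}
\Big\|\frac1{z-a}-\frac1{z-b}\Big\|_{L^s(\IC)}=C_s|a-b|^{2/s-1},\qquad 1<s<2.
\end{equation}
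Hence $w\mapsto K_w$ is continuous from $\overline\ID$ to $L^q$. The case $q=1$ of the next lemma is in \cite[Section 4]{KMZ}.

\begin{lem}\label{L1}
For $1\le q<2$ we have $\|\PP\|_{L^1\to L^q}^q=\max_{|w|\le1}F_q(w)$.
\end{lem}

\begin{proof}
Write $\varphi=\eta|\varphi|$ with $\eta=\eta(w)$ unimodular. Then
$$\PP[\varphi](z)=-\int_\ID K_{\bar\eta w}(\bar\eta z)|\varphi(w)|\dd A(w),$$
and Minkowski's inequality gives the upper bound. If $\varphi$ runs through normalized characteristic functions of disks shrinking to $w\in\ID$, then $\PP[\varphi]\to-K_w$ in $L^q$. This gives the lower bound.
\end{proof}

\subsection{The best position of the pole on a circle}

\begin{lem}\label{L2}
For $1\le q<2$ and $|w|\le1$ we have $F_q(w)\le F_q(|w|)$.
\end{lem}

\begin{proof}
By continuity we may take $w=re^{i\phi}$ with $0<r<1$. Put
$$\sigma=\sqrt{1-r^2},\qquad \zeta=\frac{r-z}{1-rz},\qquad t=z\zeta.$$
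The Blaschke product $t$ maps $\ID$ two-to-one onto $\ID$, and the two preimages of $t$ are $z$ and $\zeta$. Direct calculation gives
$$z+\zeta=r(1+t),\qquad(1-rz)(1-r\zeta)=\sigma^2,\qquad\frac{\mathrm dt}{\mathrm dz}=\frac{\zeta-z}{1-rz},$$
and $|K_w(e^{i\phi}z)|=|1+e^{2i\phi}t|/|r-z|$. Therefore, with $N=|z-\zeta|^2$,
\begin{gather*}
F_q(w)=\int_\ID|1+e^{2i\phi}t|^qW(t)\dd A(t),\\
W(t)=\frac1N\left(\frac{|1-rz|^{2-q}}{|\zeta|^q}+\frac{|1-r\zeta|^{2-q}}{|z|^q}\right).
\end{gather*}
Let $t=\tau e^{i\theta}$ with $\tau\in(0,1)$ fixed. Both $W$ and $|1+t|^q$ are even in $\theta$, and the latter decreases on $(0,\pi)$. By the Hardy--Littlewood rearrangement inequality on the circle, it suffices to prove that $W$ also decreases on $(0,\pi)$.

Label the preimages so that $|z|\ge|\zeta|$, and write
$$|z|=\sqrt\tau e^{\beta},\quad|\zeta|=\sqrt\tau e^{-\beta},\quad|1-rz|=\sigma e^{-\gamma},\quad|1-r\zeta|=\sigma e^{\gamma}.$$
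Then
$$W=2\sigma^{2-q}\tau^{-q/2}\,\frac{\cosh\ell}N,\qquad\ell=q\beta-(2-q)\gamma.$$
The identity $1-|\zeta|^2=\sigma^2(1-|z|^2)/|1-rz|^2$ reads
$$e^{2\gamma}=\frac{1-\tau e^{-2\beta}}{1-\tau e^{2\beta}}.$$
So $\gamma\ge0$, and $\gamma$ is a function of $\beta$ with positive derivative. Next, the two quantities
$$d_\pm=\big|\sqrt{1-rz}\pm\sqrt{1-r\zeta}\big|^2=\big|(1\pm\sigma)^2-r^2t\big|$$
increase strictly with $\theta$. They satisfy $d_++d_-=4\sigma\cosh\gamma$ and $d_+d_-=r^2N$. Hence $\gamma$, $\beta$ and $N$ are smooth increasing functions of $\theta\in(0,\pi)$, while
$$\frac{\cosh\gamma}N=\frac{r^2}{4\sigma}\Big(\frac1{d_+}+\frac1{d_-}\Big)\quad\text{and}\quad\frac{\cosh2\beta}N=\frac1{4\tau}\Big(1+\frac{r^2|1+t|^2}N\Big)$$
decrease. Since $1\le q<2$, we have $-\gamma\le\ell\le2\beta$ and $-\gamma'\le\ell'\le2\beta'$. Considering the two signs of $\ell$ separately, we get
$$(\log\cosh\ell)'=\ell'\tanh\ell\le\max\{2\beta'\tanh2\beta,\ \gamma'\tanh\gamma\}\le N'/N.$$
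Thus $W$ decreases.
\end{proof}

\subsection{A representation formula on the real diameter}
Let $\nu=q/2$ and $k(t)=|t/(1-t^2)|^\nu$. Define
\begin{gather*}
P_\pm(s)=\int_0^1\frac{k(t)\dd t}{(1\pm st)^2},\qquad
Q(s)=\iint_{0<u<t<1}\frac{k(u)k(t)\dd u\dd t}{(1+su)^2(1-st)^2},\\
S=P_-^2-P_+^2+4\cos(\pi\nu)\,Q.
\end{gather*}
The following lemma is the main tool. The contour deformations in its proof are of the kind familiar from Dotsenko--Fateev integrals \cite{DF}.

\begin{lem}\label{L3}
Let $1\le q<2$ and $\Phi(x)=F_q(\sqrt x)$. For $0\le x<1$,
\begin{equation}\label{rep}
\Phi'(x)=-\frac{4\sin^2\pi\nu}{\pi^2}\int_1^\infty\frac{(1-\varepsilon)^{2q}\varepsilon^{2-q}S(\varepsilon)}{(\xi-x)^2}\dd\xi,\qquad\varepsilon=\frac{\sqrt\xi-1}{\sqrt\xi+1},
\end{equation}
and the integral converges absolutely.
\end{lem}

\begin{proof}
Put $\lambda=e^{i\pi\nu}$. The function $Z/(1-Z^2)$ maps the upper half-plane into itself. Let $\kappa(Z)$ be its principal $\nu$-th power there. Then $\kappa=k$ on $(0,1)$, $\kappa=\lambda k$ on $(1,\infty)$, and $\bar\kappa=\bar\lambda\kappa$ on the positive imaginary axis.

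\step{1}{Reduction to a contour integral.}
Let $-1<a<1$ and $s=(1-a)/(1+a)$. The substitution $z=(1-sZ)/(1+sZ)$, with $Z=X+iY$ and $X>0$, gives
$$K_a(z)=\frac{(1+s)^2}s\,\frac Z{Z^2-1}.$$
Therefore
\begin{equation}\label{FI}
F_q(a)=\frac8\pi(1+s)^{2q}s^{2-q}I(s),\qquad I(s)=\iint_{X,Y>0}\frac{|\kappa(Z)|^2}{|1+sZ|^4}\dd X\dd Y.
\end{equation}
Put $\omega_\pm=\kappa(Z)(1\pm sZ)^{-2}\mathrm dZ$ and $H(Z)=\int_1^Z\omega_+$. Then $I$ is the integral of $|H'|^2$ over the first quadrant. The function $H$ is bounded there, and $\int|\mathrm dH|$ tends to zero over small arcs about $0$ and $1$ and over large arcs. So Green's formula gives $I=\frac12\im\oint\bar H\dd H$.

The argument of $H$ is constant on $(0,1)$ and on $(1,\infty)$, so these intervals contribute nothing. On the imaginary axis, $H=-P_++\int_0^Z\omega_+$ and $\overline{\omega_+}=-\bar\lambda\omega_-$. Consequently
\begin{equation}\label{cont}
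4iI(s)=\int_0^{i\infty}(H\dd\bar H-\bar H\dd H)=P_+(U_++\bar\lambda U_-)+\bar\lambda D,
\end{equation}
where
$$U_\pm=\int_0^{i\infty}\omega_\pm,\qquad D=\int_0^{i\infty}\left[\Big(\int_0^Z\omega_-\Big)\omega_+-\Big(\int_0^Z\omega_+\Big)\omega_-\right].$$
We also record that
\begin{equation}\label{UU}
U_-=-\lambda\overline{U_+}\qquad\text{for } s>0.
\end{equation}

\step{2}{Analytic continuation.}
The right side of \eqref{cont} is holomorphic for $\re s>0$. By Cauchy's theorem, the path in $U_\pm$ and $D$ may be deformed as long as it does not cross the poles $\pm1/s$. For $s$ in the open first quadrant we move it to the positive real axis. Put
$$R_\pm=\int_1^\infty\frac{k(t)\dd t}{(1\pm st)^2},\qquad D_1=\int_1^\infty\!\!\int_1^\infty\frac{\operatorname{sgn}(t-u)\,k(u)k(t)}{(1-su)^2(1+st)^2}\dd u\dd t.$$
Splitting the path at $1$ gives $U_\pm=P_\pm+\lambda R_\pm$ and
$$D=(P_+P_--2Q)+\lambda(P_-R_+-P_+R_-)+\lambda^2D_1.$$
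Hence
\begin{equation}\label{real}
4iI(s)=P_+^2+(\lambda P_++P_-)R_++2\bar\lambda(P_+P_--Q)+\lambda D_1.
\end{equation}
This expression is holomorphic for $\im s>0$. By reflection, $I$ extends to $\IC\setminus(-\infty,0]$. By \eqref{FI}, the function $a\mapsto F_q(a)$ extends from $(-1,1)$ to the plane slit along $(-\infty,-1]$ and $[1,\infty)$. It is even, so $\Phi$ extends holomorphically to $\IC\setminus[1,\infty)$.

\step{3}{Growth of $\Phi$.}
Under $x=((1-s)/(1+s))^2$, the upper half of the unit $s$-disk corresponds to $\im x<0$. The point $s=-\varepsilon+i0$ corresponds to $x=\xi-i0$. Let $|s|\le1$, $\im s\ge0$ and $s\ne0,-1$.

If $\re s\ge0$, we use in \eqref{cont} the path $Z=te^{i\pi/4}$, $t>0$. If $\re s\le0$, we use the segment $[0,1]$ followed by the ray $1+e^{-i\pi/4}[0,\infty)$, with $\kappa$ continued across $(1,\infty)$, and we put $t=|Z-1|$. No pole is crossed in passing to these paths, and on them
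\begin{equation}\label{path}
|\kappa(Z)|\le Ct^{-\nu},\qquad|1\pm sZ|\ge c\,(|1+s|+|s|t).
\end{equation}
The second bound holds on the first path because $|\arg(\pm sZ)|\le3\pi/4$. On the second path, $|\arg(-sZ)|\le3\pi/4$ and
$$1+sZ=-s\big[(-1/s-1)+(1-Z)\big],$$
where both summands in the bracket have argument in $[0,3\pi/4]$.

By \eqref{path}, the integrals of $|\omega_\pm|$ along the path are at most $C|s|^{\nu-1}|1+s|^{-1-\nu}$. The same bound holds for $|P_+|$, trivially so when $\re s\ge0$. Hence $|I(s)|\le C|s|^{q-2}|1+s|^{-2-q}$, and
$$|\Phi(x)|\le C|1+s|^{q-2}\le C(1+|x|)^{1-\nu}.$$
The second path also shows that $\Phi$ has continuous boundary values on each side of $(1,\infty)$. Cauchy's formula on a keyhole contour now gives
\begin{equation}\label{disp}
\Phi'(x)=-\frac1\pi\int_1^\infty\frac{\im\Phi(\xi-i0)}{(\xi-x)^2}\dd\xi.
\end{equation}

\step{4}{The jump across the cut.}
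Replacing $s$ by $-\bar s$ changes $P_\pm$, $R_+$, $P_+P_--Q$ and $D_1$ into $\overline{P_\mp}$, $\overline{R_-}$, $\overline Q$ and $-\overline{D_1}$, respectively. So, by \eqref{real}, the term $D_1$ cancels from
$$4i\bar\lambda^2I(-\bar s)+\overline{4iI(s)}.$$
Let $s\to\varepsilon\in(0,1)$ from above. Then $P_\pm$, $Q$, $R_+$ and $I(s)$ have real limits, and \eqref{UU} gives $\overline{R_-}\to-P_+-\lambda(P_-+R_+)$. We obtain
\begin{align*}
4i\big(\bar\lambda^2I&(-\varepsilon+i0)-I(\varepsilon)\big)\\
&=\bar\lambda^2P_-^2-(P_-+\bar\lambda P_+)(P_-+\bar\lambda P_++R_+)+2\bar\lambda^3Q\\
&\qquad+P_+^2+(P_-+\bar\lambda P_+)R_++2\lambda(P_+P_--Q)\\
&=(\bar\lambda^2-1)(P_-^2-P_+^2)+2(\lambda-\bar\lambda)P_+P_-+2(\bar\lambda^3-\lambda)Q.
\end{align*}
Taking real parts yields $\im\big(\bar\lambda^2I(-\varepsilon+i0)\big)=\frac12\sin^2(\pi\nu)S(\varepsilon)$. Since $(-\varepsilon+i0)^{2-q}=\bar\lambda^2\varepsilon^{2-q}$, it follows from \eqref{FI} that
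$$\im\Phi(\xi-i0)=\frac4\pi\sin^2(\pi\nu)(1-\varepsilon)^{2q}\varepsilon^{2-q}S(\varepsilon).$$
Inserting this in \eqref{disp} proves the lemma.
\end{proof}

\subsection{An entropy inequality}
By a {\it density} we mean a bounded, compactly supported function $\rho\ge0$ on $\IC$ with $\int\rho\dd A=1$. If $b=\int Z\rho(Z)\dd A(Z)$ is its barycenter, put
$$\hat\rho(W)=\int_\IC\frac{\rho(Z)}{W-Z}\dd A(Z),\qquad\mathcal E(\rho)=\int_\IC\Big(|\hat\rho(W)|-\frac1{|W-b|}\Big)\dd A(W).$$
The last integral converges because $\hat\rho(W)-(W-b)^{-1}=O(|W|^{-3})$.

\begin{lem}\label{L4}
For every $M>0$ and every density $\rho$,
$$\frac{\mathcal E(\rho)}M-\int\rho\log\rho\dd A\le\log\frac{M^2}2.$$
Equality is approached as $L\to\infty$ by the densities proportional to $e^{-2|Z|/M}\chi_{\{|Z|\le L\}}$.
\end{lem}

\begin{proof}
We may assume $b=0$. Apply Theorem \ref{TB} on a large disk $B$ of radius $R$. By the formula for the Green function,
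$$2|\nabla u(W)|=\Big|\hat\rho(W)+\int\frac{\bar Z\rho(Z)}{R^2-\bar ZW}\dd A(Z)\Big|=|\hat\rho(W)|+O(R^{-3})$$
uniformly on $B$, and likewise for $\rho^*$. Letting $R\to\infty$ gives $\mathcal E(\rho)\le\mathcal E(\rho^*)$. Rearrangement preserves $\int\rho\log\rho\dd A$, so we may take $\rho$ radial.

In that case $\hat\rho(W)=W^{-1}\int_{|Z|<|W|}\rho\dd A$, whence $\mathcal E(\rho)=-2\int|Z|\rho\dd A$. By Jensen's inequality,
$$\int\rho\log\frac{e^{-2|Z|/M}}\rho\dd A\le\log\int_{\{\rho>0\}}e^{-2|Z|/M}\dd A\le\log\frac{M^2}2.$$
For the densities in the statement, the first inequality is an equality.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T2}}\label{S3}

\subsection*{Proof of Theorem \ref{T1}}
For $q=1$ we have $\cos\pi\nu=0$, so $S=P_-^2-P_+^2>0$ on $(0,1)$. By Lemma \ref{L3}, $F_1$ is strictly decreasing on $[0,1]$. Lemmas \ref{L1} and \ref{L2} then give $\|\PP\|_1=F_1(0)$.

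It remains to evaluate this number. Parseval's formula for $(1-z^2)^\nu$ gives
\begin{equation}\label{F0}
F_q(0)=\sum_{n\ge0}\binom\nu n^2\frac1{2n+1-\nu}.
\end{equation}
Put $a_n=\binom{-1/2}n^2$, so that $\binom{1/2}n^2=a_n/(2n-1)^2$. By partial fractions,
$$F_1(0)=\frac89\sum_{n\ge0}\frac{a_n}{4n+1}+\frac23\sum_{n\ge0}\frac{a_n}{(2n-1)^2}-\frac49\sum_{n\ge0}\frac{a_n}{2n-1}.$$
By the summation theorems of Dixon and Gauss (see \cite{AAR}), the three sums are
\begin{gather*}
{}_3F_2\big(\tfrac12,\tfrac12,\tfrac14;1,\tfrac54;1\big)=\frac{\Gamma(5/4)^2\Gamma(1/2)}{\Gamma(3/2)\Gamma(3/4)^2}=\frac{\Gamma(1/4)^4}{16\pi^2},\\
{}_2F_1\big(-\tfrac12,-\tfrac12;1;1\big)=\frac4\pi,\qquad-{}_2F_1\big(-\tfrac12,\tfrac12;1;1\big)=-\frac2\pi.
\end{gather*}
Hence $F_1(0)=\Lambda$. \qed

\subsection*{Proof of Theorem \ref{T2}}
The proof has three steps.

\step{1}{The function $S/P_-^2$ is strictly increasing on $(0,1)$.}
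For $u<t$ we have $(1+\varepsilon u)(1-\varepsilon t)\le(1+\varepsilon t)(1-\varepsilon u)$. Comparing the two halves of the unit square gives $P_+P_-\le2Q$. Differentiating $Q$ and dropping the negative term, we find
$$Q'\le P_+P_-'\le2Q\,P_-'/P_-.$$
Thus $Q/P_-^2$ is nonincreasing. Also $P_+/P_-$ is strictly decreasing, and $\cos\pi\nu\le0$. The assertion follows from
$$S/P_-^2=1-(P_+/P_-)^2+4\cos(\pi\nu)\,Q/P_-^2.$$

\step{2}{The maximum of $\Phi$ on $[0,1]$ is at an endpoint.}
If $S$ does not change sign, then $\Phi$ is monotone by \eqref{rep}. Otherwise there is $\xi_0>1$ such that $S(\varepsilon)<0$ for $\xi<\xi_0$ and $S(\varepsilon)>0$ for $\xi>\xi_0$. The quotient $(\xi_0-x)/(\xi-x)$ increases with $x\in[0,1)$ in the first case and decreases in the second. By \eqref{rep}, $(\xi_0-x)^2\Phi'(x)$ is increasing. So $\Phi'$ can change sign only from negative to positive.

With Lemmas \ref{L1} and \ref{L2}, this gives
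$$\|\PP\|_{L^1\to L^q}^q=\max\{F_q(0),F_q(1)\}.$$

\step{3}{The exponent $q_*$.}
Put $G_j(\nu)=(1-\nu)F_{2\nu}(j)$ for $j=0,1$. By \eqref{F0},
$$\frac{G_0(\nu)-1}{\nu-1/2}=\frac{\nu^2}{\nu-1/2}\sum_{n\ge1}\frac{\prod_{l=1}^{n-1}(l-\nu)^2}{(n!)^2}\,\frac{1-\nu}{2n+1-\nu}.$$
Every factor is positive and nonincreasing on $(1/2,1)$, and the expression decreases from $+\infty$ to $0$.

The substitution $(1-z)/(1+z)=re^{i\theta}$ gives $F_q(1)=\int_0^\infty r^{1-q}m(r)\dd r$, where
$$m(r)=\frac4\pi\int_{-\pi/2}^{\pi/2}\frac{\mathrm d\theta}{|1+re^{i\theta}|^4}$$
is decreasing and $m(0)=4$. Hence $G_1(\nu)=\frac12\int_0^\infty r^{2-2\nu}|m'(r)|\dd r$ is convex and tends to $2$ as $\nu\to1$. Parseval's formula for $(1+z)(1-z^2)^{-1/2}$ and Wallis' inequality $a_n\le1/(2n+1)$ give
$$2G_1(1/2)=\sum_{n\ge0}a_n\Big(\frac1{2n+1}+\frac1{2n+2}\Big)\le\frac{\pi^2}8+\log2<2.$$
Since $G_1$ is convex and $G_1(1/2)<1$, the quotient $(G_1(\nu)-1)/(\nu-1/2)$ is strictly increasing. Therefore $(G_1-G_0)/(\nu-1/2)$ increases strictly from $-\infty$ to $2$ on $(1/2,1)$. Its only zero is $q_*/2$. \qed

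\subsection*{Proof of Corollary \ref{C1}}
For unimodular measurable functions $\eta_1,\eta_2$, consider the linear operator $h\mapsto\re(\eta_1\PP[\eta_2h])$ on real-valued functions. Its norms on $L^1$ and $L^2$ are at most $\Lambda$ and $\alpha$, and complexification does not change them. Apply the Riesz--Thorin theorem. Given $\varphi$, take $h=|\varphi|$ and choose $\eta_1,\eta_2$ so that $\eta_2h=\varphi$ and $\eta_1\PP[\varphi]\ge0$. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

Let $V$ be the real space of functions $f=u+iv$ with $u\in W_0^{1,2}(\ID)$, $v\in W^{1,2}(\ID)$ and $\int_\IT v\dd\theta=0$. Since $u$ has zero trace, $u_xv_y-u_yv_x$ has integral zero. Hence
\begin{equation}\label{energy}
4\|f_{\bar z}\|_2^2=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad f\in V.
\end{equation}
This identity is equivalent to the known isometry property of the Beurling transform on $\ID$ (\cite[p.~151]{AIM}, \cite[Theorem 1.4]{KMZ}). By Poincar\'e's inequality, $V$ is complete in the norm $\|f_{\bar z}\|_2$.

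For $\varphi\in C_c^\infty(\ID)$, the function $f=\PP[\varphi]$ is smooth on $\overline\ID$ and $f_{\bar z}=\varphi$. On $\IT$ we have $f=\bar g-g$, where
$$g(z)=\int_\ID\frac{z\overline{\varphi(w)}}{1-\bar wz}\dd A(w)$$
is holomorphic and vanishes at $0$. Thus $f\in V$. By density, $\PP$ is the inverse of the isometry $\partial_{\bar z}:V\to L^2$.

By \eqref{energy}, the singular values of $\PP$ are therefore the numbers $2/\sqrt\mu$, where $\mu$ runs through the eigenvalues of the Dirichlet integral on $V$ relative to the $L^2$ norm. Both quadratic forms split over $u$, $v$ and their angular Fourier modes. The definition of $V$ imposes the Dirichlet condition on all modes of $u$ and on the radial mode of $v$. It imposes no condition on the other modes of $v$. A complete orthogonal system of eigenfunctions is thus
\begin{gather*}
J_0(j_{0,k}r),\quad iJ_0(j_{0,k}r),\quad J_n(j_{n,k}r)\cos n\theta,\quad J_n(j_{n,k}r)\sin n\theta,\\
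iJ_n(j'_{n,k}r)\cos n\theta,\quad iJ_n(j'_{n,k}r)\sin n\theta\qquad(n,k\ge1).
\end{gather*}
The three smallest of these zeros are $j'_{1,1}\approx1.841$, $j_{0,1}\approx2.405$ and $j'_{2,1}\approx3.054$. The first corresponds to the space $E$. Expanding $\varphi$ in singular vectors gives \eqref{stab} and the remaining assertions. \qed

\section{Proof of Theorem \ref{T4}}\label{S5}

Let $\PP^t$ be the transpose of $\PP$ for the pairing $\re\int_\ID\varphi\psi\dd A$. Then $\|\PP^t\|_p=\|\PP\|_{p'}$. Both operators are dominated by the kernel $2/|z-w|$, and both are compact on $L^p$ for $1<p<\infty$.

\subsection*{Proof of \eqref{as2}}
Put $h_\varphi(s)=\log(\|\PP[\varphi]\|_s/\|\varphi\|_s)$. For all nonzero $\varphi\in E$ this is the same function $h_0(s)=\log(2\|v_0\|_s/\|\nabla v_0\|_s)$.

Let $|p-2|\le1/8$, let $\varphi$ be extremal for $\|\PP\|_p$ with $\|\varphi\|_p=1$, and put $f=\PP[\varphi]$. The Euler--Lagrange equation is
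$$\|\PP\|_p^p\,|\varphi|^{p-2}\bar\varphi=\PP^t\big[|f|^{p-2}\bar f\,\big].$$
Here $\|\PP\|_p\ge e^{h_0(p)}\ge c$. The operators $\PP:L^{15/8}\to L^8$ and $\PP^t:L^4\to L^\infty$ are bounded. It follows that $\varphi$, and then $f$, are bounded uniformly in $p$. Hence $h_\varphi'$ and $h_\varphi''$ are uniformly bounded for $|s-2|\le1/8$.

Let $\psi$ be the orthogonal projection of $\varphi$ on $E$, and let $\delta=\|\varphi-\psi\|_2$. By \eqref{stab}, $h_\varphi(2)\le h_0(2)-c\delta^2$. Since $h_\varphi(p)\ge h_0(p)$, we have $\delta\to0$ as $p\to2$. The function $x^2\log x$ is Lipschitz on bounded intervals, so $|h_\varphi'(2)-h_\psi'(2)|\le C\delta$ for $p$ near $2$. Taylor's formula gives
$$0\le h_\varphi(p)-h_0(p)\le-c\delta^2+C\delta|p-2|+C(p-2)^2=O\big((p-2)^2\big).$$
This is \eqref{as2}. \qed

\subsection*{Proof of \eqref{as1} and \eqref{as3}}
Let $p\to\infty$ and $q=p'$. We treat two cases together:
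$$\text{(I)}\ \ T=\PP^t,\ M=\Lambda,\ \vartheta=1;\qquad\text{(II)}\ \ T=-\PP,\ M=8/\pi,\ \vartheta=\tfrac12.$$
For $|z|\le1$ and $|\eta|=1$ we have $\re(\eta T[\varphi](z))=\re\int_\ID k_{z,\eta}\varphi\dd A$, where
$$k_{z,\eta}(w)=\frac\eta{w-z}-\frac{\bar\eta w}{1-\bar zw}\ \text{ in (I)},\qquad k_{z,\eta}(w)=\frac\eta{w-z}+\frac{\bar\eta\bar z}{1-\bar zw}\ \text{ in (II)}.$$
Put $M_p=\max_{z,\eta}\|k_{z,\eta}\|_q=\|T\|_{L^p\to L^\infty}$. In case (I), $\|k_{z,\eta}\|_q^q=F_q(\bar\eta z)$, so $M_p=\|K_0\|_q$ for large $p$ by Theorem \ref{T2}. In case (II), $M_p$ is given by Theorem \ref{TA}. We shall prove that
\begin{equation}\label{goal}
\lim_{p\to\infty}p^2\big(\|T\|_p/M_p\big)^p=\vartheta M^2/2.
\end{equation}
In case (I) this is \eqref{as1}. In case (II), differentiating $\log M_p$ in $q$ at $q=1$ gives
$$\lim_{p\to\infty}p\log\frac{M_p}M=-\log\frac4\pi+\frac{\Gamma'(3/2)}{\Gamma(3/2)}-\Gamma'(1)=\log\frac{\pi e^2}{16},$$
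so \eqref{goal} is equivalent to \eqref{as3}.

We use two simple estimates for $p\ge6$. First, by H\"older's inequality,
\begin{equation}\label{q1}
\|g\|_1\le\|g\|_q\le\|g\|_1+\tfrac6p\|g\|_{6/5}.
\end{equation}
In particular $M\le M_p\le M+C/p$. Second, as for $K_w$, formula \eqref{hold} gives $\|k_{a,\eta}-k_{b,\eta}\|_{6/5}\le C|a-b|^{2/3}$. Hence
\begin{equation}\label{hf}
|T[\varphi](a)-T[\varphi](b)|\le C|a-b|^{2/3}\|\varphi\|_p.
\end{equation}

\step{1}{Localization.}
Let $|a|\le1$ and $0<|a-b|\le2$. Choose a disk $B\subset\ID$ of radius $|a-b|/2$ with $a\in\overline B$. For unimodular $\eta_1,\eta_2$,
\begin{equation}\label{def}
\int_B\left(\frac1{|w-a|}+\frac1{|w-b|}-\Big|\frac{\eta_1}{w-a}+\frac{\eta_2}{w-b}\Big|\right)\mathrm dA(w)\ge c|a-b|.
\end{equation}
Indeed, after scaling to $a=0$ and $b=1$, the left side is a positive continuous function of $\eta_1$, $\eta_2$ and the center of $B$. These range over a compact set.

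We claim that
\begin{equation}\label{two}
\|k_{a,\eta_1}+k_{b,\eta_2}\|_1\le2M-c|a-b|,\qquad a,b\in\overline\ID.
\end{equation}
In case (II) this follows from \eqref{def} and the second part of Theorem \ref{TA}. In case (I), suppose first that $|a|,|b|\le r_0\le1/2$. The second terms of the kernels are bounded, so they change the integral in \eqref{def} by $O(|a-b|^2)$. This gives \eqref{two} if $r_0$ is small. If $|a|>r_0$ or $|b|>r_0$, the left side of \eqref{two} is at most $M+F_1(r_0)<2M$, by Lemma \ref{L2} and the strict monotonicity of $F_1$. The claim follows.

In case (II) we also have
\begin{equation}\label{bd}
\|k_{z,\eta}\|_1\le M-c(1-|z|).
\end{equation}
For $|z|\ge1/2$, this follows from Theorem \ref{TA} and \eqref{def} with $a=z$, $b=1/\bar z$. For $|z|\le1/2$ it follows from Theorem \ref{TA} alone.

Now let $f=T[\varphi]$ with $\|\varphi\|_p=1$, and let $z_p$ be a maximum point of $|f|$ on $\overline\ID$. By \eqref{q1} and \eqref{two},
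$$2|f(z)|\le|f(z)|+|f(z_p)|\le2M-c|z-z_p|+C/p.$$
Therefore
\begin{equation}\label{loc}
(|f(z)|/M_p)^p\le Ce^{-cp|z-z_p|}.
\end{equation}

\step{2}{Averages of the kernel at scale $1/p$.}
In case (I), let $c_p\to0$ and $|\eta_p|=1$. In case (II), let $c_p=-1$ and $\eta_p=i$. The disks $\Omega_p=p(\ID-c_p)$ tend to $\IC$ and to the right half-plane, respectively. Fix $L>0$ and put $B_p=\Omega_p\cap\{|Z|\le L\}$.

Suppose that $\rho_p$ are uniformly bounded densities on $B_p$ which converge weak-$*$ to $\rho$. Put
$$g_p=\int k_{c_p+Z/p,\,\eta_p}\,\rho_p(Z)\dd A(Z).$$
Let $\tilde\rho=\rho$ in case (I), and $\tilde\rho(Z)=\frac12(\rho(Z)+\rho(-\bar Z))$ in case (II). In both cases
\begin{equation}\label{ent}
\int\tilde\rho\log\tilde\rho\dd A=\int\rho\log\rho\dd A+\log\vartheta.
\end{equation}
We claim that
\begin{equation}\label{blow}
p\,(\|g_p\|_q-M_p)\le\mathcal E(\tilde\rho)+o(1).
\end{equation}
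We also claim that equality holds in case (II), and in case (I) when $c_p=0$ and the $\rho_p$ are radial.

In case (I), let $b_p$ be the barycenter of $\rho_p$, and put $h_p=k_{c_p+b_p/p,\,\eta_p}$. Then $\|h_p\|_q\le M_p$, with equality if $c_p=b_p=0$. By Taylor's formula, the second terms of $g_p$ and $h_p$ differ by $O(p^{-2})$ uniformly. So we may replace the former by the latter. The substitution $w=c_p+W/p$ then shows that $p(\|g_p\|_q^q-\|h_p\|_q^q)$ equals
$$p^{q-1}\int_{\Omega_p}\left(|\hat\rho_p(W)+e_p(W)|^q-\Big|\frac1{W-b_p}+e_p(W)\Big|^q\right)\mathrm dA(W),$$
where $e_p=O(1/p)$ uniformly. We have $p^{q-1}\to1$ and $\hat\rho_p\to\hat\rho$ pointwise. The integrands are uniformly integrable on bounded sets and uniformly $O(|W|^{-3})$ at infinity. Hence the expression tends to $\mathcal E(\rho)$. Since $\|h_p\|_q\to M$ and $q\to1$, the mean value theorem gives $p(\|g_p\|_q-\|h_p\|_q)\to\mathcal E(\rho)$.

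In case (II), $k_{z,i}(w)=i/(w-z)+i/(w-1/\bar z)$. In the coordinate $Z$, the map $z\mapsto1/\bar z$ is $Z\mapsto-\bar Z/(1-\bar Z/p)$. Let $\sigma_p$ be the mean of $\rho_p$ and of its push-forward under this map. These densities are uniformly bounded, have uniformly bounded supports, and converge weak-$*$ to $\tilde\rho$. Moreover,
$$g_p(-1+W/p)=2ip\,\hat\sigma_p(W).$$
The barycenter $b_p$ of $\sigma_p$ has real part $O(1/p)$. Thus $\beta_p=-1+b_p/p$ is within $O(p^{-2})$ of $\IT$. By \eqref{hold}, the function $h_p=2i/(w-\beta_p)$ satisfies $\|h_p\|_q=M_p+O(p^{-4/3})$. The preceding argument gives
$$p(\|g_p\|_q-\|h_p\|_q)\to2\int_{\re W>0}\Big(\big|\hat{\tilde\rho}(W)\big|-\frac1{|W-b|}\Big)\dd A(W),$$
where $b=\lim b_p$. By symmetry, the limit is $\mathcal E(\tilde\rho)$. Both claims are proved.

\step{3}{The lower bound.}
Take $c_p=0$ in case (I). In both cases let $\rho_p$ be proportional to $e^{-2|Z|/M}$ on $B_p$. Then $\rho_p\to\rho$ boundedly almost everywhere, and $\tilde\rho$ is the density in the last assertion of Lemma \ref{L4}. By duality,
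$$\|g_p\|_q\le\|T\|_p\;p^{2/p}\|\rho_p\|_{L^q(\IC)}.$$
Also $\|\rho_p\|_{L^q(\IC)}^p\to\exp\int\rho\log\rho\dd A$. The equality case of \eqref{blow} gives
$$\liminf_{p\to\infty}p^2\big(\|T\|_p/M_p\big)^p\ge\exp\Big(\frac{\mathcal E(\tilde\rho)}M-\int\rho\log\rho\dd A\Big).$$
By \eqref{ent} and Lemma \ref{L4}, the right side tends to $\vartheta M^2/2$ as $L\to\infty$.

\step{4}{The upper bound.}
Let $f_p=T[\varphi_p]$ with $\|\varphi_p\|_p=1$ and $\|f_p\|_p=\|T\|_p$, and let $z_p$ be a maximum point of $|f_p|$. By Step 3 and \eqref{loc}, $(|f_p(z_p)|/M_p)^p$ stays away from zero. So, by \eqref{q1},
$$\max_\eta\|k_{z_p,\eta}\|_1\ge M-C/p.$$
In case (I) this forces $z_p\to0$. We take $c_p=z_p$ and choose $\eta_p$ with $\eta_pf_p(c_p)>0$. In case (II), \eqref{bd} gives $1-|z_p|=O(1/p)$. Since $\PP[\bar\eta\varphi(\eta\,\cdot)](z)=\PP[\varphi](\eta z)$ for $|\eta|=1$, we may assume $z_p<0$. The number $f_p(-1)$ is purely imaginary, so after a change of sign we again have $\eta_pf_p(c_p)>0$. In both cases $\eta_pf_p(c_p)\to M$, by \eqref{hf}.

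Fix $L$, and define on $B_p$
$$u_p(Z)=p\big(\re(\eta_pf_p(c_p+Z/p))-M_p\big)\le0.$$
By \eqref{hf}, the real part of $\eta_pf_p(c_p+Z/p)$ tends to $M$ and its imaginary part is $O(p^{-2/3})$, uniformly on $B_p$. So its modulus exceeds its real part by $O(p^{-4/3})$. Using \eqref{loc} outside $B_p$, we get
\begin{equation}\label{up}
p^2\big(\|T\|_p/M_p\big)^p\le(1+o(1))Y_p+Ce^{-cL},\qquad Y_p=\int_{B_p}e^{u_p/M_p}\dd A,
\end{equation}
where $c$ and $C$ do not depend on $L$.

Consider a sequence of exponents along which $Y_p$ has a positive limit. The densities $\rho_p=e^{u_p/M_p}\chi_{B_p}/Y_p$ are uniformly bounded, and we may assume that they converge weak-$*$ to some $\rho$. By H\"older's inequality,
\begin{align*}
\log Y_p&=\frac1{M_p}\int\rho_pu_p\dd A-\int\rho_p\log\rho_p\dd A\\
&\le\frac{p(\|g_p\|_q-M_p)}{M_p}-\int\rho_p\log\rho_p\dd A.
\end{align*}
The convex functional $\int\rho\log\rho\dd A$ is weakly lower semicontinuous. Hence \eqref{ent}, \eqref{blow} and Lemma \ref{L4} give $\lim Y_p\le\vartheta M^2/2$. Letting $p\to\infty$ and then $L\to\infty$ in \eqref{up} completes the proof of \eqref{goal}. \qed

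\end{document}
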